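# Chemical Potential of Interacting and Damped Magnons in Parametric Parallel Pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the chemical potential of pumped magnons without a spin-wave approximation. We study the master equation of an arbitrary finite-range spin Hamiltonian that conserves the total $S^z$, in the limit where phonon scattering is much faster than pumping and damping. We prove that the steady state in the thermodynamic limit is a mixture of grand-canonical states of the interacting magnet. A single chemical potential $\mu$ is selected whenever the net magnon injection rate changes sign once, and the distribution function is then exactly the Bose function. For a pair pump, $\mu$ depends on the pumping strength, and the known value $\mu=\omega_{\rm p}/2$ is its strong-pumping limit. We also show that a classical field can generate $\mu$, and we solve a model in which $\mu$ stays at the magnon gap above a threshold.

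## 1. Introduction

A chemical potential allows a pumped magnet to be described as a Bose gas in equilibrium. In parametric parallel pumping of yttrium iron garnet (YIG), a microwave field of frequency $\omega_{\rm p}$ creates magnons in pairs. The measured distribution is close to a Bose function. Its chemical potential $\mu$ grows with the pumping power until it reaches the lowest magnon energy, where Bose-Einstein condensation (BEC) sets in [1,2].

It is harder to derive this form than to fit it. Arakawa [3] obtained a Bose distribution with $\mu=\omega_{\rm p}/2$ from a master equation for magnon pairs coupled to a photon bath. A similar mechanism had been proposed for light [4]. His steady state, however, is that of free magnons without damping. Its $\mu$ is independent of the power, and he noted that it is about twice a measured value. Moreover, a free Bose gas with $\mu=\omega_{\rm p}/2$ exists only if $\omega_{\rm p}/2$ lies below the magnon bands.

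Damping is the main obstacle. It favors $\mu=0$ while the pump favors $\omega_{\rm p}/2$, so detailed balance is lost and the steady state has no closed form. Existing treatments use kinetic equations or trial distributions [5,6], or factorize the correlations of ideal bosons [7]. General theories of weakly driven systems assume a Gibbs form and fix its parameters by rate equations [8]. Its validity for large systems has been argued from eigenstate thermalization and a gap of the Liouvillian [9]. To our knowledge, it has not been derived for an interacting quantum magnet with both pumping and damping.

In this paper we derive it from the master equation, for any spin size, dimension and positive temperature. All magnon interactions of the spin Hamiltonian are kept, and the thermodynamic limit may be taken first. We need no factorization, eigenstate thermalization or spectral gap. The main tool is the balance of entropy in the steady state.

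Section 2 defines the magnet, its environment and three kinds of pump. Section 3 derives exact consequences of the master equation. Section 4 determines the steady state and evaluates $\mu$ for each pump. Section 5 relates the results to experiments and earlier theories and states their limitations, and Sect. 6 is a summary. The longer proofs are in the Appendices. We use units with $\hbar=1$, and $\beta$ is the inverse lattice temperature.

## 2. Model Hamiltonian

We consider a periodic lattice of $L^d$ unit cells $x$, each containing finitely many spins $\boldsymbol S_j$ of size $S_j\ge 1/2$. The Hamiltonian and the magnon number are

$$
H=\sum_x H_x,\qquad N=\sum_j (S_j-S_j^z),\qquad [H_x,N]=0, \tag{1}
$$

where the $H_x$ are translates of one local operator. An example is

$$
H=2J\sum_{\langle i,j\rangle}\boldsymbol S_i\cdot\boldsymbol S_j+\epsilon_0N, \tag{2}
$$

where $\epsilon_0>0$ is the Zeeman energy. This is a ferromagnet for $J<0$. For $J>0$ and unequal sublattice spins it is the ferrimagnet of Ref. [3]. In that case $N$ counts acoustic minus optical magnons, up to a constant, which is the combination conserved by the interactions.

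An operator $A$ has charge $q_A$ if $[N,A]=q_AA$, and it is neutral if $q_A=0$. Thus $S_j^-$ has charge 1 and $S_i^-S_j^-$ has charge 2.

The environment acts through the translates of finitely many local operators $A$ of definite charge. Each has a bounded continuous rate function $G_A(\omega)\ge0$, where $\omega$ is the energy given to the spins. We divide these operators into two lists.

The list $\mathcal C$ describes phonon scattering. Its members are Hermitian and neutral. It contains $S^z_j$ for every spin of a cell, and $\boldsymbol S_i\cdot\boldsymbol S_j$ for a set of bonds whose translates connect the lattice. Its rate functions satisfy

$$
G_A(-\omega)=e^{\beta\omega}G_A(\omega)>0. \tag{3}
$$

The list $\mathcal W$ describes damping and pumping. Its rates carry a common small factor $\eta$, which measures the ratio of the thermalization time to the magnon lifetime. We assume only that $\mathcal W$ contains $S_j^+$ and $S_j^-$ for every spin of a cell, with $G_A>0$.

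A pair $A,A^\dagger$ with $q_A>0$ acts as a reservoir of chemical potential $\mu_A$ if

$$
G_{A^\dagger}(-\omega)=e^{\beta(\omega-q_A\mu_A)}G_A(\omega). \tag{4}
$$

We call the damping thermal if it consists of such pairs with $\mu_A=0$. The following three pumps all fit into $\mathcal W$.

The first is the mechanism of Ref. [3]. For pair operators $B=S_i^-S_j^-$ with $i\neq j$ we take

$$
G_B(\omega)=P\,\mathcal G(\omega-\omega_{\rm p}),\qquad G_{B^\dagger}(\omega)=P\,\mathcal G(\omega+\omega_{\rm p}), \tag{5}
$$

where $\mathcal G$ obeys Eq. (3) and $P>0$ is the pumping strength. This is a reservoir with $\mu_B=\omega_{\rm p}/2$.

The second is the classical field of the standard theory [5], $H_{\rm pump}=\zeta\omega_{\rm p}\cos(\omega_{\rm p}t)N$, with dimensionless amplitude $\zeta$. Since $[H,N]=0$, the unitary $e^{i\zeta N\sin\omega_{\rm p}t}$ removes it exactly and multiplies each $A$ by $e^{iq_A\zeta\sin\omega_{\rm p}t}$. The scattering is unchanged, while the damping acquires the usual sidebands [10]:

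$$
G_A(\omega)\ \to\ \sum_{k=-\infty}^{\infty}{\rm J}_k(q_A\zeta)^2\,G_A(\omega-k\omega_{\rm p}). \tag{6}
$$

Here ${\rm J}_k$ is a Bessel function. The sidebands are processes that involve both the field and the phonons.

The third is a classical noise field with a finite correlation length, a model of incoherent pumping [11]. For it, $G_B=G_{B^\dagger}$ is proportional to the power spectrum of the noise.

## 3. Master equation

Let $|m\rangle$ be a common eigenbasis of $H$, $N$ and the translations, with energies $E_m$. Write $A_{m'm}=\langle m'|A|m\rangle$. The golden rule gives

$$
\frac{dp_m}{dt}=\sum_{m'}(R_{m'm}p_{m'}-R_{mm'}p_m), \tag{7}
$$

$$
R_{mm'}=L^d\sum_A\eta_A|A_{m'm}|^2G_A(E_{m'}-E_m), \tag{8}
$$

where $\eta_A=1$ in $\mathcal C$ and $\eta_A=\eta>0$ in $\mathcal W$. This has the form used in Ref. [3], with exact eigenstates in place of free-magnon states. It is our only dynamical assumption.

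A nonempty set of states that is closed under the transitions spans a subspace invariant under all $S_j^\pm$, so it contains every state. Hence the stationary solution is unique and has $p_m>0$. From now on $p_m$ denotes this solution, and $\rho=\sum_mp_m|m\rangle\langle m|$.

For a transition $m\to m'$ we put $\omega=E_{m'}-E_m$, $y=p_{m'}/p_m$ and

$$
s=\ln y+\beta\omega,\qquad \langle F\rangle_A=\sum_{m,m'}p_m|A_{m'm}|^2F(y,\omega). \tag{9}
$$

In a grand-canonical state, $s$ would equal $\beta\mu q_A$. The averages have bounds independent of $L$ and $\eta$:

$$
\langle1\rangle_A\le\|A\|^2,\qquad \langle y\rangle_A\le\|A\|^2,\qquad \langle\omega^2\rangle_A\le\|[H,A]\|^2. \tag{10}
$$

Stationarity means that $\sum_{m,m'}p_mR_{mm'}(\Phi_{m'}-\Phi_m)=0$ for every function $\Phi_m$. Choosing the magnon number for $\Phi_m$, and then $\ln p_m+\beta E_m$, we obtain

$$
\sum_{A\in\mathcal W}q_A\langle G_A\rangle_A=0, \tag{11}
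$$

$$
\eta\sum_{A\in\mathcal W}\langle G_As\rangle_A=\sum_{A\in\mathcal C}\Sigma_A,\qquad
\Sigma_A=\tfrac12\langle G_A\,s(e^s-1)\rangle_A\ge0. \tag{12}
$$

In Eq. (12) we used $\langle G_As\rangle_A=-\langle G_Ase^s\rangle_A$ for $A\in\mathcal C$. This follows from Eq. (3) on exchanging $m$ and $m'$.

The quantity $\Sigma_A$ is the entropy production of the scattering per cell. Since $s\le y+\beta|\omega|$, Eqs. (10) and (12) give

$$
\Sigma_A\le C\eta. \tag{13}
$$

Here and below, constants do not depend on $L$ or $\eta$.

To use this bound, we write $X(t)=e^{iHt}Xe^{-iHt}$ and define

$$
X_f=\int f(t)X(t)\,dt,\qquad \hat f(\omega)=\int f(t)e^{i\omega t}dt, \tag{14}
$$

where $\hat f$ is smooth and compactly supported. We call polynomials in such smeared operators band-limited. For them, $X^\beta=e^{\beta H}Xe^{-\beta H}$ is bounded uniformly in $L$, because it is obtained by replacing each $\hat f$ by $e^{\beta\omega}\hat f$.

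Let $X$ be a polynomial in smeared translates of members of $\mathcal C$. Appendix A shows that, for every operator $Y$,

$$
|{\rm tr}\,\rho YX-{\rm tr}\,\rho X^\beta Y|\le C_X\|Y\|\sqrt\eta. \tag{15}
$$

Thus these neutral operators approximately satisfy the Kubo-Martin-Schwinger (KMS) condition. A chemical potential can be seen only in charged operators, to which we now turn.

## 4. Steady-state solution

We call $\varphi$ a *limit state* if ${\rm tr}\,\rho X\to\varphi(X)$ for all local $X$ along a sequence with $L\to\infty$ and $\eta\to0$. No relation between $L$ and $\eta$ is imposed, so taking $L\to\infty$ first is included. By compactness, every such sequence has a convergent subsequence.

A *$\xi$-state* is a grand-canonical equilibrium state of the infinite magnet with chemical potential $\xi$. Precisely, it is a state $\psi$ that is invariant under translations and under rotations about the $z$ axis, and that satisfies the KMS condition for $H-\xi N$ [12]:

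$$
\psi(YX)=e^{-\beta\xi q_X}\psi(X^\beta Y) \tag{16}
$$

for all $Y$ and all band-limited $X$ of definite charge.

For a time-invariant state we define the spectral measure by $\psi(A^\dagger A(t))=\int e^{i\omega t}\sigma_A^\psi(d\omega)$. In a $\xi$-state, Eq. (16) gives

$$
\sigma^\psi_{A^\dagger}(-d\omega)=e^{-\beta(\omega-q_A\xi)}\sigma^\psi_A(d\omega). \tag{17}
$$

For $q_A=1$, the two measures in Eq. (17) are the magnon annihilation spectrum $\sigma^<$ and the creation spectrum $\sigma^>$. Their difference is the spectral function, and for $\omega\ne\xi$

$$
\sigma^<=\frac{1}{e^{\beta(\omega-\xi)}-1}\,(\sigma^>-\sigma^<). \tag{18}
$$

Hence the distribution function of a $\xi$-state is exactly the Bose function, however much the interactions shift or broaden the magnons.

The net injection rate per cell, in units of $\eta$, is

$$
I(\psi)=\sum_{A\in\mathcal W}q_A\Gamma_A(\psi),\qquad \Gamma_A(\psi)=\int G_A\,d\sigma^\psi_A. \tag{19}
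$$

Our main result is the following.

*Every limit state is a mixture $\varphi=\int\psi\,\pi(d\psi)$, where $\pi$ is a probability measure and almost every $\psi$ is a $\xi$-state for some $\xi=\xi(\psi)$. Moreover $\int|\xi|\,d\pi<\infty$, and*

$$
\int(\xi-c)\,I\,d\pi\ge0\qquad\text{for every real }c. \tag{20}
$$

*In particular, suppose that there is a number $\mu$ such that*

$$
(\xi-\mu)\,I(\psi)<0\qquad\text{for all $\xi$-states with }\xi\ne\mu. \tag{21}
$$

*Then every limit state is a $\mu$-state. If the $\mu$-state is unique, the steady state converges to it.*

The proof has three steps. First, Eq. (15) implies that $\varphi$ satisfies Eq. (16) for all neutral $X$ (Appendix A). Second, we apply this to a product that creates a magnon at one place and annihilates one far away. This shows that each ergodic component of $\varphi$ is either a $\xi$-state or one of the two fully polarized states (Appendix B). Third, we take the limit of Eq. (12). This excludes the polarized states, proves $\int|\xi|\,d\pi<\infty$, and gives

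$$
0\le\limsup\sum_{A\in\mathcal W}\langle G_As\rangle_A\le\beta\int\xi I\,d\pi \tag{22}
$$

(Appendix C). Equation (11) gives $\int I\,d\pi=0$, and the two relations together are Eq. (20). Under Eq. (21), the choice $c=\mu$ forces $\xi=\mu$ almost surely. Finally, a mixture of $\mu$-states is a $\mu$-state, which completes the proof.

The meaning of Eq. (20) is simple. Scattering carries magnons only from high to low chemical potential. An inhomogeneous steady state therefore needs injection where $\xi$ is high and loss where it is low. Condition (21) says that the environment does the opposite. Note that this condition involves only equilibrium correlation functions.

We now evaluate $\mu$, beginning with the pump of Eq. (5) and thermal damping. For a reservoir obeying Eq. (4), Eq. (17) gives $\Gamma_{A^\dagger}=e^{\beta q_A(\xi-\mu_A)}\Gamma_A$. Its contribution to $I$ is therefore $b_A(\mu_A-\xi)$, where

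$$
b_A=\beta q_A^2\,\frac{\Gamma_A-\Gamma_{A^\dagger}}{\ln\Gamma_A-\ln\Gamma_{A^\dagger}} \tag{23}
$$

and the fraction is read as $\Gamma_A$ when the two rates are equal. Let $Pa$ and $b$ be the sums of $b_A$ over the pump and over the damping. Both are positive in every $\xi$-state, and

$$
I=Pa\left(\frac{\omega_{\rm p}}2-\xi\right)-b\,\xi. \tag{24}
$$

Thus $I>0$ for $\xi\le0$ and $I<0$ for $\xi\ge\omega_{\rm p}/2$.

Suppose that on $[0,\omega_{\rm p}/2]$ the ratio $P_0=b/a$ is a differentiable function of $\xi$ alone, with $d\ln P_0/d\xi>-8/\omega_{\rm p}$. The logarithmic derivative of $\xi/(\omega_{\rm p}/2-\xi)$ is at least $8/\omega_{\rm p}$. Hence $P_0(\xi)\,\xi/(\omega_{\rm p}/2-\xi)$ increases strictly from 0 to $\infty$, and Eq. (21) holds for every $P$. The chemical potential is the unique solution of

$$
\mu=\frac{\omega_{\rm p}}{2}\,\frac{P}{P+P_0(\mu)}, \tag{25}
$$

and it increases strictly with $P$.

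Two limits follow from Eq. (20) without this supposition (Appendix D). In both, convergence is in probability with respect to $\pi$, for any choice of limit states. For every magnet,

$$
\xi\to\frac{\omega_{\rm p}}2\qquad(P\to\infty). \tag{26}
$$

This extends the value of Ref. [3] to interacting magnons and identifies it as the limit of strong pumping. If the unpumped magnet has a unique 0-state $\psi_0$, then also

$$
\frac{\xi}{\omega_{\rm p}}\to\frac12\,\frac{P}{P+P_0}\quad(\omega_{\rm p}\to0),\qquad
P_0=\frac{\sum_Aq_A^2\,\Gamma_A(\psi_0)}{4\sum_B\int\mathcal G\,d\sigma_B^{\psi_0}}. \tag{27}
$$

The sum in the numerator runs over the damping operators with $q_A>0$.

We next consider the classical field of Eq. (6), again with thermal damping and a unique $\psi_0$. Put $\tilde G_A=e^{\beta\omega/2}G_A$, where $G_A$ is the rate function without the field. Appendix D shows that as $\zeta\to0$,

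$$
\frac{\xi}{\zeta^2}\to\frac{\sinh(\beta\omega_{\rm p}/2)}{2\,b(\psi_0)}\sum_{q_A>0}q_A^3\int e^{-\beta\omega/2}\big[\tilde G_A(\omega-\omega_{\rm p})-\tilde G_A(\omega+\omega_{\rm p})\big]\sigma_A^{\psi_0}(d\omega). \tag{28}
$$

The sum is a linear functional of the $G_A$. It could vanish identically only if each measure $e^{-\beta\omega/2}\sigma_A^{\psi_0}$ were periodic. This is impossible, since these measures are nonzero and, by Eq. (17), finite. Thus, except for accidental choices of the bath, a classical field generates a nonzero chemical potential proportional to its power.

Finally, we solve a noise-pumped model at all powers. We take the spin-1/2 ferromagnet of Eq. (2) on the hypercubic lattice. The pump is white, with $G_B=G_{B^\dagger}=P$ on every bond. The damping has the Bloch form $G_{S^\pm}=\gamma(\tfrac12\pm M_0)$, where $M_0$ is the equilibrium value of $M=\psi(S_j^z)$.

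For spin 1/2 we have $[B^\dagger,B]=S_i^z+S_j^z$. Equation (19) then becomes

$$
I=(\gamma+4dP)(M-M^*),\qquad M^*=\frac{M_0}{1+4dP/\gamma}. \tag{29}
$$

The magnetization of $\xi$-states decreases strictly with $\xi$ (Appendix E), so Eq. (21) holds at every temperature and every $P$. A $\xi$-state is an equilibrium state with Zeeman energy $\epsilon_0-\xi$. Therefore $\mu=\epsilon_0-\epsilon(M^*)$, where $\epsilon(M)$ is the inverse of the exact equilibrium magnetization curve.

The function $\epsilon(M)$ vanishes precisely for $|M|\le M_{\rm s}$, where $M_{\rm s}$ is the spontaneous magnetization. If $M_{\rm s}>0$, we conclude that $\mu$ rises continuously with $P$ and then stays at the magnon gap:

$$
\mu<\epsilon_0\ \ (P<P_{\rm c}),\qquad \mu=\epsilon_0\ \ (P\ge P_{\rm c}),\qquad
P_{\rm c}=\frac{\gamma}{4d}\left(\frac{M_0}{M_{\rm s}}-1\right). \tag{30}
$$

A recent preprint [13] proves that $M_{\rm s}>0$ at low temperatures for $d\ge3$.

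## 5. Discussion

We begin with the experiments. They find a Bose distribution whose chemical potential grows with the power and saturates at the bottom of the spectrum [1,2]. Equations (18), (25) and (30) derive each of these features for interacting magnons. A value such as $\omega_{\rm p}/4$, the discrepancy noted in Ref. [3], arises naturally because the damping competes with the pump. We do not claim a quantitative fit to YIG, since long-range dipolar forces are outside our model.

We next compare our theory with Ref. [3], which concluded that the pumping field must be quantized. Equations (28) and (30) show that a classical field suffices once the magnons are coupled to phonons.

The pair operators also differ. The interband term of Ref. [3] comes from $S^z_j$ and is neutral with respect to the conserved $N$. If it is the only pump and the damping is thermal, then $I=-b\xi$, and our result gives $\mu=0$. With fast scattering, the pair must therefore change the total spin, as pairs created through dipolar or anisotropy terms do. This is why Eq. (5) keeps the detailed-balance relation of Ref. [3] but applies it to operators of charge 2.

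The condition $I=0$ is the rate equation used in Ref. [8]. What we add is a proof that the steady state has the assumed form, together with the selection rule (20). Our thermalization is due to a number-conserving bath, so we do not settle the case of purely Hamiltonian thermalization treated in Refs. [8,9]. The closest rigorous results that we know concern classical lattice gases with fast hopping and slow reactions [14].

Several ideas in the proof are borrowed. Inferring a Gibbs property from small entropy production goes back to Ref. [15], and a quantum version without a conservation law appears in Ref. [16]. The extraction of a chemical potential from neutral observables follows Ref. [17]. Appendix C adapts the variational method of Ref. [18].

Our results have limitations. We take Eq. (7) as given, and we obtain a convergence rate only in Eq. (15). The pump must act through local operators, so the parametric instability under a perfectly coherent resonant field is not covered. If $I$ changes sign several times, Eq. (20) holds but need not select one value of $\xi$. On the plateau of Eq. (30), we do not determine whether the magnet tilts, which is BEC, or forms large domains.

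The main result applies equally to ferromagnets, ferrimagnets and antiferromagnets. It also applies to any other weak local source of magnons, such as spin injection from a metal. In each case, equilibrium spin correlation functions are the only input needed to test Eq. (21) and to find $\mu$.

## 6. Summary

We have determined the steady state of a pumped and damped quantum magnet in the limit of fast phonon scattering, keeping all magnon interactions of the spin Hamiltonian. It is a mixture of grand-canonical states constrained by Eq. (20). When the injection rate changes sign once, it has a single chemical potential and an exact Bose distribution. This chemical potential depends on the pumping power and tends to $\omega_{\rm p}/2$ for a strong pair pump. It can be generated by a classical field, and in a solvable ferromagnet it saturates at the magnon gap.

## Appendix A: Derivation of Eq. (15) and of its limit

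Let $X=A_f$, where $A$ is a translate of a member of $\mathcal C$, and let $\Omega=\sqrt\rho$. Then

$$
(X\Omega-\Omega X^{\beta/2})_{m'm}=\hat f(\omega)A_{m'm}\sqrt{p_m}\,(1-e^{s/2}). \tag{A1}
$$

The Cauchy-Schwarz inequality applied to $\int_0^se^{u/2}du$ gives $(e^{s/2}-1)^2\le s(e^s-1)/4$. The Hilbert-Schmidt norm therefore obeys

$$
\|X\Omega-\Omega X^{\beta/2}\|_2^2\le\tfrac12\,\Sigma_A\max_\omega\frac{|\hat f(\omega)|^2}{G_A(\omega)}\le C_X\eta. \tag{A2}
$$

The same bound applies to $X^{\beta/2}$, which is another smearing of $A$. Since $\|\Omega\|_2=1$ and

$$
X\rho-\rho X^\beta=(X\Omega-\Omega X^{\beta/2})\Omega+\Omega(X^{\beta/2}\Omega-\Omega X^\beta), \tag{A3}
$$

the trace norm of $X\rho-\rho X^\beta$ is $O(\sqrt\eta)$. This property passes to products through

$$
XX'\rho-\rho X^\beta X'^\beta=X(X'\rho-\rho X'^\beta)+(X\rho-\rho X^\beta)X'^\beta. \tag{A4}
$$

Multiplying by $Y$ and taking the trace proves Eq. (15).

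We now take the limit. Operators of the infinite system are norm limits of local ones. By the Lieb-Robinson bound [12], the finite-volume evolution of a local operator converges in norm, uniformly on bounded time intervals. Hence expectations of products of local, evolved and smeared operators converge to their values in $\varphi$. The state $\varphi$ inherits from $\rho$ invariance under time evolution, translations and rotations about the $z$ axis. Equation (15) gives

$$
\varphi(YX)=\varphi(X^\beta Y) \tag{A5}
$$

for $X$ in the algebra $\mathcal D$ generated by the smeared translates of $\mathcal C$.

This algebra is norm dense among neutral operators. Indeed, $A_f\to A$ as $f$ approaches a delta function. On a finite connected set of sites, polynomials in the $S_j^z$ give the projectors on all $S^z$ configurations. Placing $\boldsymbol S_i\cdot\boldsymbol S_j$ between two projectors gives the matrix unit for one hop of a magnon.

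Any two configurations with the same $N$ are connected by such hops. To see this, move a magnon from $i$ to $j$ along a path whose next site is $k$. If $k$ is not full, hop to $k$ and continue by induction. Otherwise, first move a magnon from $k$ to $j$, and then hop from $i$ to $k$. Thus all neutral local operators are generated.

Since $\mathcal D$ is invariant under time evolution, we may apply Eq. (A5) to $X(t)$ and integrate against $f$. This gives $\varphi(YX_f)=\varphi(X_{f'}Y)$ with $\hat f'=e^{\beta\omega}\hat f$. Both sides are norm continuous in $X$, so the relation holds for every neutral $X$. A band-limited $X$ equals $X_f$ when $\hat f=1$ on a sufficiently large interval. Therefore Eq. (A5) holds for all neutral band-limited $X$.

## Appendix B: Derivation of Eq. (16) for the components of the limit state

We use the ergodic decomposition in the following form (Ref. [12], Sect. 4.3). A translation-invariant state on a separable algebra whose distant translates asymptotically commute is a mixture $\int\psi\,\pi(d\psi)$ of ergodic states. In an ergodic state, the average $\bar X_\ell$ of the translates of $X$ over a cube of side $\ell$ converges to $\psi(X)$ in mean square.

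We apply this to the algebra of neutral operators and extend each $\psi$ by zero on charged operators. Since $\bar X_\ell$ asymptotically commutes with any fixed operator,

$$
\psi(Y\bar X_\ell Y')\to\psi(X)\psi(YY')\qquad(X\text{ neutral}). \tag{B1}
$$

Let $\chi(\psi)$ be a real polynomial in the expectations of finitely many Hermitian neutral local operators. Let $\chi_\ell$ be the same polynomial in their cube averages, in any fixed order. Then $\psi(Y\chi_\ell Y')\to\chi(\psi)\psi(YY')$, boundedly. By the Stone-Weierstrass theorem, these $\chi$ are dense among real continuous functions on the compact space of states of the neutral algebra.

Replacing $Y$ by $Y\chi_\ell$ in Eq. (A5) and letting $\ell\to\infty$, we obtain

$$
\int\chi(\psi)\,[\psi(YX)-\psi(X^\beta Y)]\,\pi(d\psi)=0. \tag{B2}
$$

By separability, almost every $\psi$ thus satisfies Eq. (A5) for all $Y$ and all neutral band-limited $X$. Such a $\psi$ is time invariant (Ref. [12], Sect. 5.3).

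Take band-limited $X,Y'$ of charge $1$ and $X',Y$ of charge $-1$. Denote translation by $x$ with a subscript. The product $XX'_x$ is neutral, so

$$
\psi(YY'_xXX'_x)=\psi(X^\beta X'^\beta_xYY'_x). \tag{B3}
$$

We average over $x$ in a large cube, commute the distant factors, and use Eq. (B1). The result is

$$
\psi(YX)\,\psi(Y'X')=\psi(X^\beta Y)\,\psi(X'^\beta Y'). \tag{B4}
$$

Suppose that $\psi$ is not fully polarized along $\pm z$. Then $\psi(S_i^+S_i^-)>0$ and $\psi(S_j^-S_j^+)>0$ for some $i$ and $j$. We can therefore choose $X$ and $X'$ so that the left side of Eq. (B4) is positive for $Y=X^\dagger$ and $Y'=X'^\dagger$.

For this choice $\psi(X'^\beta X'^\dagger)$ is nonzero. It is also nonnegative, being the integral of an exponential against a spectral measure. We define the real number $\xi$ by

$$
e^{-\beta\xi}=\psi(X'^\beta X'^\dagger)/\psi(X'^\dagger X'). \tag{B5}
$$

Keeping $X',Y'$ fixed and varying $X,Y$ in Eq. (B4) proves Eq. (16) for charge $1$. Keeping $X,Y$ fixed then proves it for charge $-1$. In both cases it holds for all $Y$, because both sides vanish when the total charge is nonzero.

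If Eq. (16) holds for $X_1$ and $X_2$, applying it twice proves it for $X_1X_2$. The smeared $S_j^\pm$ generate a dense time-invariant algebra. The last argument of Appendix A therefore extends Eq. (16) to all band-limited operators of definite charge. Thus $\psi$ is a $\xi$-state, and Eq. (B5) shows that $\xi(\psi)$ is measurable.

## Appendix C: Derivation of Eq. (22)

Fix $A\in\mathcal W$ and write $G=G_A$. We define two finite measures on pairs $(\psi,\omega)$:

$$
\alpha=\pi(d\psi)\,\sigma_A^\psi(d\omega),\qquad \alpha'=\pi(d\psi)\,\sigma^\psi_{A^\dagger}(-d\omega). \tag{C1}
$$

Let $r$ be the density, with respect to $\alpha$, of the absolutely continuous part of $\alpha'$. On $\xi$-states, Eq. (17) gives $r=e^{\beta(q_A\xi-\omega)}$.

We will repeatedly use Lévy's continuity theorem. If time correlation functions converge pointwise to a continuous limit, then the integrals of a bounded continuous function against their spectral measures converge. In particular $\langle G\rangle_A\to\int G\,d\alpha$, so Eq. (11) gives $\int I\,d\pi=0$. The second-moment bound in Eq. (10) also gives $\langle G\omega\rangle_A\to\int G\omega\,d\alpha$.

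We first bound $\langle G/(u+y)\rangle_A$ from below for $u>0$. For any operator $Z$, completing the square gives

$$
\frac{|A_{m'm}|^2}{u+y}\ge2\,{\rm Re}\,(Z_{m'm}^*A_{m'm})-(u+y)|Z_{m'm}|^2. \tag{C2}
$$

Multiply by $p_mG(\omega)$ and sum over $m,m'$. Because $p_my=p_{m'}$, the right side becomes a combination of integrals of $G(\pm\omega)$ against the spectral measures of $Z\pm A$, $Z$ and $Z^\dagger$. It thus converges to the corresponding expression in $\varphi$.

We choose $Z=\sum_k\chi_{k,\ell}A_{f_k}$, a finite sum with $\chi_k$ as in Appendix B and real $\hat f_k$. Put $v(\psi,\omega)=\sum_k\chi_k(\psi)\hat f_k(\omega)$. By Eq. (B1) and the time invariance of the components, as $\ell\to\infty$,

$$
\varphi(Z^\dagger Z(t))\to\int e^{i\omega t}v^2d\alpha,\qquad
\varphi(Z\,Z^\dagger(t))\to\int e^{-i\omega t}v^2d\alpha'. \tag{C3}
$$

The first relation also holds with $Z\pm A$ and $v\pm1$ in place of $Z$ and $v$. Hence

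$$
\liminf\Big\langle\frac{G}{u+y}\Big\rangle_A\ge\int G\,(2v-uv^2)\,d\alpha-\int Gv^2d\alpha'. \tag{C4}
$$

The functions $v$ are dense in the real space $L^2(\alpha+\alpha')$. We let them approach the function that equals $1/(u+r)$ almost everywhere for $\alpha$ and vanishes on the singular part of $\alpha'$. This gives

$$
\liminf\Big\langle\frac{G}{u+y}\Big\rangle_A\ge\int\frac{G}{u+r}\,d\alpha. \tag{C5}
$$

Next we use

$$
\ln y=\int_0^\infty\Big(\frac1{1+u}-\frac1{u+y}\Big)du. \tag{C6}
$$

The integrand is at most $y/(1+u)^2$, and both $\langle y\rangle_A$ and $\int r\,d\alpha$ are at most $\|A\|^2$. Fatou's lemma and Eq. (C5) therefore give

$$
\limsup\langle Gs\rangle_A\le\int G\,(\ln r+\beta\omega)\,d\alpha. \tag{C7}
$$

The positive part of the integrand on the right is integrable. By Eq. (12), the sum of the right sides over $\mathcal W$ is nonnegative. Consequently each integrand is absolutely integrable.

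Suppose that $\pi$ gives positive weight to the state with all spins up. In that state, $A=S_j^-$ has $\sigma_A\ne0$ and $\sigma_{A^\dagger}=0$. Then $r=0$ on a set of positive measure. Since $G>0$, this contradicts integrability. The opposite polarization is excluded in the same way with $A=S_j^+$.

Thus $\ln r+\beta\omega=\beta q_A\xi$ almost everywhere, and summing Eq. (C7) over $\mathcal W$ proves Eq. (22).

We have also shown that $|\xi|\,\Gamma_{S_j^\pm}$ is integrable. Each $\Gamma_A$ is continuous on the compact set of time-invariant states. Since $S_j^+S_j^-+S_j^-S_j^+\ge2S_j$, there is a constant $\Gamma_0$ such that

$$
\Gamma_{S_j^+}+\Gamma_{S_j^-}\ge\Gamma_0>0 \tag{C8}
$$

on this set. Hence $\int|\xi|\,d\pi<\infty$.

## Appendix D: Derivation of Eqs. (26)–(28)

The functions $a$ and $b$ are bounded and continuous in $\psi$, and $a$ is jointly continuous in $\psi$ and $\omega_{\rm p}$. They are positive on $\xi$-states, because a KMS state has $\psi(A^\dagger A)>0$ for every local $A\ne0$ [12]. Equations (23) and (C8), with $1-e^{-u}\ge u/(1+u)$, give

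$$
b\ge\frac{\beta\Gamma_0}{2(1+\beta|\xi|)}. \tag{D1}
$$

By Eq. (16), the $\xi$-states with $|\xi|\le K$ form a compact set on which $\xi$ is continuous.

For Eq. (26), put $c=\omega_{\rm p}/2$ in Eq. (20) and use $\xi(\xi-c)\ge(\xi^2-c^2)/2$. We obtain

$$
P\int a\,(\xi-c)^2d\pi+\frac12\int b\,\xi^2d\pi\le\frac{c^2}{2}\sup b. \tag{D2}
$$

By Eq. (D1), the second term shows that the probability of $|\xi|>K$ is $O(1/K)$, uniformly in $P$. On $|\xi|\le K$, the function $a$ has a positive minimum. The first term then proves Eq. (26).

Equations (27) and (28) are cases of one statement. Suppose that $I=\varepsilon F-D\xi$, where $F$ and $D$ are bounded uniformly in the small parameter $\varepsilon>0$ and $D\ge b$. Suppose also that $F\to F_0$ and $D\to D_0$ as $\varepsilon\to0$ and $\psi\to\psi_0$. We claim that $\xi/\varepsilon\to F_0/D_0$ in probability.

Equation (20) with $c=\varepsilon\kappa$, followed by the Cauchy-Schwarz inequality, gives

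$$
\int D\,(\xi/\varepsilon-\kappa)^2d\pi\le\int\frac{(F-\kappa D)^2}{D}\,d\pi. \tag{D3}
$$

Let $w=\int|\xi|\,d\pi$. Taking $\kappa=0$ and using Eq. (D1), we find

$$
w^2\le\int D\xi^2d\pi\int D^{-1}d\pi\le C\varepsilon^2(1+\beta w)^2, \tag{D4}
$$

so $w=O(\varepsilon)$. By compactness and the uniqueness of the 0-state, $\pi$ concentrates at $\psi_0$.

Now take $\kappa=F_0/D_0$. The numerator on the right of Eq. (D3) is bounded and tends to zero in probability. Also $D^{-1}\le C(1+\beta|\xi|)$ and $w\to0$. The right side therefore tends to zero. Since $D\to D_0>0$ in probability, the claim follows.

For Eq. (27), we take $\varepsilon=\omega_{\rm p}/2$, $F=Pa$ and $D=Pa+b$. At $\xi=\mu_A=0$, Eq. (23) reduces to $b_A=\beta q_A^2\Gamma_A$, which gives the stated $P_0$.

For Eq. (28), we take $\varepsilon=\zeta^2$ and $D=b$, where $b$ is computed without the field. Expanding Eq. (6) gives, uniformly in $\psi$,

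$$
F=\frac14\sum_{A\in\mathcal W}q_A^3\int\big[G_A(\omega+\omega_{\rm p})+G_A(\omega-\omega_{\rm p})-2G_A(\omega)\big]\sigma^\psi_A(d\omega)+O(\zeta^2). \tag{D5}
$$

In the state $\psi_0$ we combine the terms of $A$ and $A^\dagger$ by using Eqs. (4) and (17). For each $A$ with $q_A>0$, the bracket becomes

$$
(1-e^{-\beta\omega_{\rm p}})G_A(\omega-\omega_{\rm p})+(1-e^{\beta\omega_{\rm p}})G_A(\omega+\omega_{\rm p}). \tag{D6}
$$

Substituting $G_A=e^{-\beta\omega/2}\tilde G_A$ gives Eq. (28).

## Appendix E: Monotonicity of the magnetization

For finite-range interactions, the translation-invariant KMS states are exactly the minimizers of the free-energy density (Ref. [12], Sect. 6.2). Let $\psi$ and $\psi'$ have chemical potentials $\xi<\xi'$ and magnetizations $M$ and $M'$. Adding their two variational inequalities gives $(\xi'-\xi)(M-M')\ge0$.

If $M=M'$, then $\psi$ is also a minimizer at $\xi'$. It then satisfies Eq. (17) for two different chemical potentials, which is impossible. Hence $M>M'$.

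The magnetizations at a given $\xi$ fill the interval between the two one-sided field derivatives of the free energy. These intervals cover $(-\tfrac12,\tfrac12)$ and are strictly ordered. The inverse $\epsilon(M)$ is therefore single valued, continuous and nondecreasing. By spin-flip symmetry, the interval at zero field is $[-M_{\rm s},M_{\rm s}]$. This proves the properties used in Eq. (30), including $M_0>M_{\rm s}$.

## References

1. S. O. Demokritov *et al.*, Nature **443**, 430 (2006).
2. O. Dzyapko, V. E. Demidov, S. O. Demokritov, G. A. Melkov, and A. N. Slavin, New J. Phys. **9**, 64 (2007).
3. N. Arakawa, "Mechanism for a Chemical Potential of Nonequilibrium Magnons in Parametric Parallel Pumping," arXiv:1907.04552.
4. M. Hafezi, P. Adhikari, and J. M. Taylor, Phys. Rev. B **92**, 174305 (2015).
5. V. E. Zakharov, V. S. L'vov, and S. S. Starobinets, Sov. Phys. Usp. **17**, 896 (1975); V. Hahn and P. Kopietz, arXiv:2012.07870.
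6. A. I. Bugrij and V. M. Loktev, arXiv:0901.2553; V. S. L'vov *et al.*, Phys. Rev. B **109**, 014301 (2024); H. Yang, G. Li, H. Jia, A. Abanov, and V. Pokrovsky, arXiv:2512.18144.
7. W. Xu *et al.*, Phys. Rev. Res. **7**, 023111 (2025); T. N. Ikeda and M. Ueda, arXiv:2611.26123.
8. Z. Lenarčič, F. Lange, and A. Rosch, arXiv:1706.05700; F. Lange, Z. Lenarčič, and A. Rosch, arXiv:1801.07646.
9. T. Shirai and T. Mori, arXiv:1812.09713.
10. P. K. Tien and J. P. Gordon, Phys. Rev. **129**, 647 (1963). For their effect on the steady state of a single oscillator, see O. R. Diermann and M. Holthaus, Sci. Rep. **9**, 17614 (2019).
11. A. V. Chumak *et al.*, Phys. Rev. Lett. **102**, 187205 (2009).
12. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, 2nd ed., Vols. 1 and 2 (Springer, 1987 and 1997).
13. OpenAI, "Spontaneous magnetization in the quantum Heisenberg ferromagnet," preprint (2026), github.com/openai/math.
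14. A. De Masi, P. A. Ferrari, and J. L. Lebowitz, J. Stat. Phys. **44**, 589 (1986); C. Landim and K. Tsunoda, arXiv:1508.07818.
15. R. Holley, Commun. Math. Phys. **23**, 87 (1971); M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
16. T. Bergamaschi, C.-F. Chen, and U. Vazirani, arXiv:2510.08538.
17. H. Araki, R. Haag, D. Kastler, and M. Takesaki, Commun. Math. Phys. **53**, 97 (1977).
18. H. Kosaki, J. Operator Theory **16**, 335 (1986).
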